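\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{a4wide}

\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\law}{law}

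\begin{document}

\title{Non-Local Conservation Laws as Limits of Exclusion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Nonlocal conservation laws for traffic are often obtained from lattice
  models through an independence assumption. We replace this assumption by a
  proof. We consider exclusion processes whose jump rates are arbitrary smooth
  positive functions of averages of the configuration, in any dimension and
  with any number of populations. For data of bounded variation, the density
  converges in $L^1$, at an algebraic rate and for all times, to the entropy
  solution of the nonlocal equation. Shocks are allowed, and the process need
  not be attractive or have known invariant measures. For the look-ahead model
  of Sopasakis and Katsoulakis, we identify the limit also when the number of
  cells seen by a driver tends to infinity arbitrarily slowly.

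  \medskip
  \noindent\textit{2020 Mathematics Subject Classification:} 60K35, 35L65,
  90B20.

  \medskip
  \noindent\textit{Keywords:} Hydrodynamic Limit, Exclusion Process, Non-Local
  Conservation Laws, Entropy Solutions.
\end{abstract}

\section{Introduction}
\label{sec:I}

On a microscopic scale, a crowd or a line of cars can be represented by
occupation numbers $\eta(x)\in\{0,1\}$ on the lattice $\Lambda=(\Z/N\Z)^d$.
Individuals take random steps and cannot enter an occupied site. They also look
around, so that the frequency and the direction of their steps depend on the
occupation of many other sites. The basic question is which equation governs
the density when $N$ is large.

We study the dynamics in which an individual at $x$ moves to $x+z$, if this
site is empty, at the rate
\begin{equation}
  \label{eq:rates}
  N\, c_z\left(\frac xN,\ (\cK\pi)\Big(\frac xN\Big)\right),
  \qquad
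  \pi=\frac1{N^d}\sum_{y\in\Lambda}\eta(y)\,\delta_{y/N},
  \qquad
  \cK\pi=\int_{\T^d}K(\cdot,y)\,\pi(\mathrm{d}y).
\end{equation}
The kernel $K$ selects the averages of the crowd that are perceived, and the
functions $c_z$ describe the reaction to them. If the occupation numbers were
independent, the density would satisfy
\begin{equation}
  \label{eq:limit}
  \left\{
    \begin{array}{l}
      \partial_t\rho+\dv\big(\rho\,(1-\rho)\,W(x,\cK\rho)\big)=0,\\[2pt]
      \rho(0,x)=\rho_0(x),
    \end{array}
  \right.
  \qquad W=\sum_z z\,c_z .
\end{equation}
We prove that the density does converge to the entropy solution
of~\eqref{eq:limit}, before and after the formation of shocks.

Two instances of~\eqref{eq:limit} are widely used. Sopasakis and
Katsoulakis~\cite{SK} started from an exclusion process with Arrhenius
look-ahead rates and obtained the traffic model
\begin{equation}
  \label{eq:SK}
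  \partial_t\rho+\partial_x\left(\rho\,(1-\rho)\,
    \exp\Big(-\frac\beta r\int_0^r\rho(t,x+y)\dd y\Big)\right)=0 .
\end{equation}
Their derivation is formal. Its closure assumptions are examined numerically
in~\cite{HST}, and propagation of chaos is again a hypothesis in the later
derivations~\cite{ST1,ST2}. In several dimensions, the pedestrian model
of~\cite{CGL} with a linear speed law reads
\begin{equation}
  \label{eq:ped}
  \partial_t\rho+\dv\left(\rho\,(1-\rho)\bigg(\mathbf{g}(x)
    -\beta\,\frac{\nabla (G*\rho)}{\sqrt{1+|\nabla (G*\rho)|^2}}\bigg)\right)=0,
\end{equation}
where $\mathbf{g}$ is a preferred direction and $G$ is a mollifier. It is
extended to several populations in~\cite{CL}.

The available methods stop short of~\eqref{eq:limit}. Rezakhanlou~\cite{R91}
proved the hydrodynamic limit for constant rates in any dimension, and the
works~\cite{Bah,CR} treat prescribed inhomogeneous rates, which for exclusion
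lead to
\[
  \partial_t\rho+\dv\big(\rho\,(1-\rho)\,w(x)\big)=0 .
\]
These results, and the one dimensional theory in~\cite{BGRS}, require the
process to be \emph{attractive}, that is, to preserve the order between
configurations. The rates~\eqref{eq:rates} in general destroy both this
property and the invariance of the Bernoulli measures. The relative entropy
method~\cite{Yau} needs no attractiveness, but applies to smooth solutions
only, whereas~\eqref{eq:SK} develops shocks~\cite{LL}. The compensated
compactness method in~\cite{FT} is one dimensional and adds a strong stirring
to the dynamics. Long range interactions are treated in~\cite{GL} under the
diffusive scaling, where the limit
\[
  \partial_t\rho=\Delta\rho-\beta\dv\big(\rho\,(1-\rho)\,\nabla (G*\rho)\big)
\]
is parabolic. Finally, one dimensional nonlocal equations with a nonlinear
mobility are obtained in~\cite{DFR} from deterministic follow-the-leader
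systems. To our knowledge, the limit from~\eqref{eq:rates} to~\eqref{eq:limit}
beyond shocks has not been established before.

We regard the rates as a random field and show that the density stays close to
the entropy solution driven by the field that is actually realized. As
in~\cite{R91}, we compare $\eta$ with a process $\xi$ that has the same rates
and constant density $k$. The new difficulty is that the rates are correlated
with $\xi$, and so they might drive it out of equilibrium. We exclude this by
counting information: a slowly varying field is described, with precision
$o(N^{-1/2})$, by $o(N^d)$ bits, and a change of this size in the rates
produces $o(N^d)$ entropy. The same estimate leaves room for extra moves of
$\xi$, which force $\eta$ and $\xi$ to be locally ordered. Steering an
auxiliary copy and paying for it through a change of measure is a device known
from asymptotic couplings~\cite{Hai}. The process $\eta$ itself is never
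modified.

Section~\ref{sec:AR} contains the general theorems. They are applied to crowds
in Section~\ref{sec:M}, where we also treat look-ahead traffic with
discontinuous kernels and short ranges. Local equilibrium and rough data are
discussed in Section~\ref{sec:Q}. All proofs are in Section~\ref{sec:TD}.

\section{Analytical Results}
\label{sec:AR}

Let $d\ge1$ and $\T^d=\R^d/\Z^d$. We write $\norm{\cdot}_1$ and
$\norm{\cdot}_\infty$ for the norms in $L^1(\T^d)$ and $L^\infty(\T^d)$, and
\[
  f(\rho)=\rho\,(1-\rho),\qquad q(u,k)=\sgn(u-k)\,\big(f(u)-f(k)\big),
  \qquad \sgn 0=0 .
\]
The \emph{cell} of $x\in\Lambda$ is $N^{-1}(x+[0,1)^d)$. Set
\[
  \ell=\big\lceil N^{1/(8d)}\big\rceil,\qquad \gamma=\frac1{24\,d\,(d+9)},
\]
and partition $\Lambda$ into boxes $B$ with all sides between $\ell$ and
$2\ell$. Let $\eta^B$ be the average of $\eta$ over $B$. The \emph{density}
$u_N(t)$ of a process $\eta_t$ is the function on $\T^d$ equal to $\eta_t^B$ on
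the cells of each box $B$.

We first specify the notion of solution. Given a datum
$\rho_0\colon\T^d\to[0,1]$ and a field
$w\in L^\infty(\R^+;W^{1,\infty}(\T^d;\R^d))$, set
\begin{align*}
  \cE_\tau(u;k,\varphi)
  ={}&\int_{\T^d}|u(\tau)-k|\,\varphi(\tau)\dd x
      -\int_{\T^d}|\rho_0-k|\,\varphi(0)\dd x\\
  &-\int_0^\tau\!\!\int_{\T^d}\Big(|u-k|\,\partial_t\varphi
    +q(u,k)\,w\cdot\nabla\varphi-\sgn(u-k)\,f(k)\,\varphi\dv w\Big)\dd x\dd t .
\end{align*}

\begin{definition}
  \label{def:sol}
  A weakly continuous map $\rho\colon\R^+\to L^1(\T^d;[0,1])$ with
  $\rho(0)=\rho_0$ is a \emph{Kru\v zkov solution}~\cite{Kru} to
  \begin{equation}
    \label{eq:frozen}
    \partial_t\rho+\dv\big(f(\rho)\,w(t,x)\big)=0
  \end{equation}
  if $\cE_\tau(\rho;k,\varphi)\le0$ for all $\tau>0$, $k\in\R$ and all smooth
  $\varphi\ge0$. Following~\cite{CGL}, we call $\rho$ an \emph{entropy
  solution} to a nonlocal equation if it is a Kru\v zkov solution
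  to~\eqref{eq:frozen} for the field $w$ computed from $\rho$ itself.
\end{definition}

We allow $n$ populations $\eta^1,\dots,\eta^n$. Exclusion acts within each of
them, and they interact through the rates. Thus $\pi$, $u_N$ and $\rho$ have
$n$ components, the population $i$ jumps at the rates~\eqref{eq:rates} with
$c^i_z$ in place of $c_z$, and~\eqref{eq:limit} becomes
\begin{equation}
  \label{eq:system}
  \partial_t\rho^i+\dv\big(f(\rho^i)\,W^i(x,\cK\rho)\big)=0,
  \qquad W^i=\sum_{z\in Z}z\,c^i_z,\qquad i=1,\dots,n .
\end{equation}
Our hypotheses are the following.
\begin{description}
\item[(Z)] The set $Z\subset\Z^d\setminus\{0\}$ of possible steps is finite and
  generates the group $\Z^d$.
\item[(c)] For some $m$, $K\in C^2(\T^d\times\T^d;\R^{m\times n})$, and each
  $c^i_z\in C^2(\T^d\times\R^m;\R)$ is strictly positive.
\item[($\boldsymbol{\eta_0}$)] Within each population, the variables
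  $\eta_0(x)$ are independent, and $\E\,\eta_0(x)$ is the average over the cell
  of $x$ of the corresponding component of $\rho_0$.
\end{description}
No sign, symmetry, monotonicity or smallness is imposed on the interaction.
Totally asymmetric steps, such as $Z=\{e_1,\dots,e_d\}$, are admitted.

The limit problem is well posed. The next lemma is a periodic version of
results in~\cite{CGL,CL}.

\begin{lemma}
  \label{lem:wp}
  Let \textbf{(Z)} and \textbf{(c)} hold, and let
  $\rho_0\in BV(\T^d;[0,1]^n)$. Then \eqref{eq:system} has exactly one entropy
  solution with datum $\rho_0$.
\end{lemma}

Our main result identifies this solution as the limit of the particle system.

\begin{theorem}
  \label{thm:main}
  Let \textbf{(Z)}, \textbf{(c)} and \textbf{($\boldsymbol{\eta_0}$)} hold,
  with $\rho_0\in BV(\T^d;[0,1]^n)$. Let $\rho$ be the entropy solution
  to~\eqref{eq:system}. For every $T>0$ there is a constant $C$ such that, for
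  all $N$,
  \[
    \sup_{t\in[0,T]}\E\norm{u_N(t)-\rho(t)}_1\le C\,N^{-\gamma}.
  \]
\end{theorem}

The exponent $\gamma$ has not been optimized.

Theorem~\ref{thm:main} follows from a statement about a single population, in
which the origin of the rates plays no role. Fix $A\ge1$ and a filtration
$(\mathcal F_t)$ such that $\eta_0$ is $\mathcal F_0$-measurable. To the pairs
$(x,z)\in\Lambda\times Z$ attach independent $(\mathcal F_t)$-Poisson clocks of
rate $AN$, whose rings carry independent uniform marks in $[0,A]$. Let
$a=(a_z(t,\cdot))_{z\in Z}$ be a predictable random field on $\T^d$. When the
clock $(x,z)$ rings at time $t$ with a mark not larger than $a_z(t,x/N)$, the
individual at $x$, if there is one, moves to $x+z$, if this site is empty. We
require:
\begin{description}
\item[(a)] For all $z\in Z$ and $s,t\ge0$,
  \begin{description}
  \item[(a.1)] $a_z(t,\cdot)\ge1/A$ and $\norm{a_z(t)}_{W^{2,\infty}}\le A$;
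  \item[(a.2)] $\E\norm{a_z(t)-a_z(s)}_\infty^2\le A^2\,(|t-s|+1/N)^2$.
  \end{description}
\end{description}

\begin{theorem}
  \label{thm:shadow}
  Let \textbf{(Z)}, \textbf{(a)} and \textbf{($\boldsymbol{\eta_0}$)} hold,
  with $\rho_0\in BV(\T^d;[0,1])$. Let $\rho_N$ be the random Kru\v zkov
  solution to~\eqref{eq:frozen} with datum $\rho_0$ and field
  $w=\sum_z z\,a_z$. Then
  \[
    \sup_{t\in[0,T]}\E\norm{u_N(t)-\rho_N(t)}_1\le C\,N^{-\gamma},
  \]
  where $C$ depends only on $d$, $Z$, $A$, $T$ and $\TV(\rho_0)$.
\end{theorem}

The field $a$ may depend on $N$, on the whole past of $\eta$ and on other
sources of randomness. Hence the theorem also applies to delayed reactions, to
trails left by the crowd and to feedback controls, as long as \textbf{(a)}
holds.

\section{The Models}
\label{sec:M}

\subsection{The Model~\eqref{eq:ped}}

Every smooth nonlocal drift comes from a nearest neighbor dynamics. Indeed,
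given $W^i\in C^2(\T^d\times\R^m;\R^d)$, choose
\begin{equation}
  \label{eq:realize}
  Z=\{\pm e_1,\dots,\pm e_d\},\qquad
  c^i_{\pm e_j}=\tfrac12\Big(\sqrt{1+(W^i_j)^2}\pm W^i_j\Big).
\end{equation}
Then \textbf{(Z)} holds, the rates are positive and of class $C^2$, and
$\sum_z z\,c^i_z=W^i$. For $\mathbf{g}\in C^2(\T^d;\R^d)$, $G\in C^3(\T^d;\R)$
and $\beta\in\R$, take
\[
  K(x,y)=\nabla G(x-y),\qquad
  W(x,p)=\mathbf{g}(x)-\beta\,\frac{p}{\sqrt{1+|p|^2}} .
\]
By Theorem~\ref{thm:main}, the process~\eqref{eq:rates}--\eqref{eq:realize}
converges to the entropy solution of~\eqref{eq:ped}. Since $K$ need not be a
convolution kernel, smooth fields of vision that turn with $\mathbf{g}(x)$ are
covered as well. The factor $1-\rho$ is produced by the exclusion rule; other
local speed laws are not considered here.

\subsection{The Model~\eqref{eq:SK}}

The kernel in~\eqref{eq:SK} is discontinuous, and a driver may see only a tiny
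part of the road. Both features are outside \textbf{(c)}, so we treat this
model separately. Let $d=1$, and let a car at $x$ move to $x+1$, if this site
is empty, at the rate
\begin{equation}
  \label{eq:look}
  N\,V(J_x),\qquad J_x=\sum_{j=1}^R\kappa_j\,\eta(x+1+j),\qquad
  \kappa_j=\int_{(j-1)/R}^{j/R}\kappa(y)\dd y .
\end{equation}
We use the conditions:
\begin{description}
\item[(V)] $V\in C^2([0,1];\R)$ is strictly positive, and
  $\kappa\in BV([0,1];\R^+)$ has integral $1$.
\item[(M)] $V$ and $\kappa$ are non increasing.
\end{description}
The Arrhenius model of~\cite{SK}, in the form given in~\cite{HST}, corresponds
to $V(J)=e^{-\beta J}$ with $\beta>0$ and $\kappa\equiv1$. It satisfies both
conditions.

\begin{theorem}
  \label{thm:look}
  Let \textbf{(V)} hold, let $R=R_N\to\infty$ with $R_N/N\to r\in[0,1)$, and
  assume \textbf{(M)} if $r=0$. Suppose that $\pi_0\to\rho_0\dd x$ weakly, in
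  probability, for a measurable $\rho_0\colon\T\to[0,1]$. Then, for all $T>0$
  and $\varphi\in C^0(\T)$,
  \[
    \sup_{t\in[0,T]}\left|\int\varphi\dd\pi_t-\int\varphi\,\rho(t)\dd x\right|
    \to0\quad\text{in probability},
  \]
  where $\rho$ is the unique entropy solution, with datum $\rho_0$, to
  \begin{align}
    \label{eq:rpos}
    &\partial_t\rho+\partial_x\left(f(\rho)\,
      V\Big(\int_0^1\kappa(y)\,\rho(t,x+ry)\dd y\Big)\right)=0
    &&\text{if } r>0,\\
    \label{eq:rzero}
    &\partial_t\rho+\partial_x\big(f(\rho)\,V(\rho)\big)=0
    &&\text{if } r=0 .
  \end{align}
\end{theorem}

In~\eqref{eq:rzero}, entropy solutions are meant in the classical sense
of~\cite{Kru}. The flux $fV$ need not be concave, and $R_N$ may diverge
arbitrarily slowly. Bounded ranges are not covered.

\section{Qualitative Properties}
\label{sec:Q}

\subsection{Local Equilibrium}

The formal derivations use two closure assumptions,
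see~\cite[Section~2]{HST}: the nonlocal term may be replaced by its mean, and
nearby sites are independent. Both hold in the limit, in the following sense.

Let $\psi$ be a function of finitely many occupation numbers. Let $\psi^B$ be
the average of its translates by the sites of $B$, and let $\bar\psi(k)$ be its
mean under the Bernoulli product measure $\nu_k$ of density $k$.

\begin{proposition}
  \label{prop:le}
  Under the assumptions of Theorem~\ref{thm:main}, let $\psi^i_N(t)$ be equal
  to $\psi^B(\eta^i_t)$ on the cells of each box $B$. Then, with $C$ depending
  also on $\psi$,
  \[
    \sup_{t\in[0,T]}\E\norm{\cK\pi_t-\cK\rho(t)}_\infty
    +\int_0^T\E\norm{\psi^i_N(t)-\bar\psi\big(\rho^i(t)\big)}_1\dd t
    \le C\,N^{-\gamma}.
  \]
\end{proposition}

\subsection{Data of Unbounded Variation}

The bound on $\TV(\rho_0)$ gives the rate and the uniqueness of the limit. The
entropy condition is selected without it.

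\begin{proposition}
  \label{prop:rough}
  Let \textbf{(Z)}, \textbf{(c)} and \textbf{($\boldsymbol{\eta_0}$)} hold,
  with $\rho_0\colon\T^d\to[0,1]^n$ measurable. Then the set of entropy
  solutions to~\eqref{eq:system} on $[0,T]$ with datum $\rho_0$ is not empty,
  and its distance from $u_N$ in $L^1([0,T]\times\T^d)$ tends to $0$ in
  probability.
\end{proposition}

\section{Technical Details}
\label{sec:TD}

We may assume that $N$ is large. Constants $C$, and those implied by
$O(\cdot)$, never depend on $N$ or on the level $k$.

\subsection{The frozen equation}

We start with a variant of Kuznetsov's lemma~\cite{Kuz}. Its errors are
averaged over $k$, which amounts to smoothing the entropies, as in~\cite{BP}.
For $0<\sigma\le\eps<1/2$, let $\theta_\sigma$ and $\chi_\eps$ be rescalings of
fixed smooth probability densities, supported in $(0,\sigma)\subset\R$ and in
$\{|x|\le\eps\}\subset\T^d$. Set
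\[
  \varphi^{s,y}(t,x)=\theta_\sigma(s-t)\,\chi_\eps(x-y),\qquad
  \omega[g](t)=\int\theta_\sigma(s-t)
  \sup_{|y|\le\eps}\norm{g(s,\cdot+y)-g(t)}_1\dd s .
\]

\begin{lemma}
  \label{lem:kuz}
  Let $w\in L^\infty(\R^+;W^{1,\infty})$ and let $\rho$ be a Kru\v zkov
  solution to~\eqref{eq:frozen}. For $\tau\le T$ and every Borel function
  $u\colon[0,\tau]\times\T^d\to[0,1]$,
  \begin{align*}
    \norm{u(\tau)-\rho(\tau)}_1
    \le{}&\frac1\sigma\int_0^{\tau+\sigma}\!\!\int_{\T^d}\int_0^1
      \cE_\tau(u;k,\varphi^{s,y})^+\dd k\dd y\dd s
      +\omega[\rho](0)+\omega[\rho](\tau)+C\,\frac\sigma\eps\\
    &+C\int_0^\tau\left(\omega[\rho](t)+\omega[\dv w](t)
      +\frac1\eps\int\theta_\sigma(s-t)\norm{w(s)-w(t)}_1\dd s\right)\dd t,
  \end{align*}
  where $C$ depends only on $d$, $T$ and the norm of $w$. In particular, there
  is at most one Kru\v zkov solution with a given datum.
\end{lemma}

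\begin{proof}
  Write $u=u(t,x)$, $\rho=\rho(s,y)$ and $\varphi=\varphi^{s,y}(t,x)$. For
  $\lambda\in(0,\sigma)$ let
  \[
    k=(1-\sigma)\rho+\lambda\in(0,1),\qquad k'=\frac{u-\lambda}{1-\sigma}.
  \]
  Then $u-k=(1-\sigma)(k'-\rho)$ and $|k-\rho|+|k'-u|\le3\sigma$. Integrate the
  definition of $\cE_\tau(u;k,\varphi^{s,y})$ in $(s,y)$. Add $1-\sigma$ times
  the entropy inequality for $\rho$ at the level $k'$, integrated over
  $(t,x)\in[0,\tau]\times\T^d$. The latter has no boundary terms, because
  $\varphi$ has compact support in $s>0$.

  The time derivatives cancel. Up to $O(\sigma)\,(\varphi+|\nabla_x\varphi|)$,
  the remaining integrand is
  \[
    q(u,k)\,\Theta+q(u,k)\big(w(t,x)-w(s,x)\big)\cdot\nabla_x\varphi
    +\sgn(u-k)\,f(k)\big(\dv w(s,y)-\dv w(t,x)\big)\varphi,
  \]
  where $\Theta=\dv_y\big[(w(s,y)-w(s,x))\,\varphi\big]$. The last two summands
  give the terms containing $w$ in the statement. As for the first one,
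  $\int\Theta\dd y=0$ and
  $|\Theta|\le C\,\theta_\sigma(s-t)\,\eps^{-d}\,\mathbf 1_{|x-y|\le\eps}$. We
  may therefore subtract from $q(u,k)$ its value at $y=x$. Since $q(u,\cdot)$
  is $1$-Lipschitz on $[0,1]$, this summand contributes at most
  $C\int_0^\tau\omega[\rho]$.

  The two boundary terms for $u$ add up to at least
  $\norm{u(\tau)-\rho(\tau)}_1-\omega[\rho](\tau)-\omega[\rho](0)-2\sigma$.
  Averaging over $\lambda$ gives the estimate.

  Let now $u$ be a second solution. Integrating
  $\cE_s(\rho;k,1)\le0$ over $k\in[0,1]$ gives
  $\limsup_{s\to0}\int\rho(s)^2\le\int\rho_0^2$, so $\rho(s)\to\rho_0$
  strongly. Let $\sigma\to0$ and then $\eps\to0$. We obtain
  $u(\tau)=\rho(\tau)$ at the Lebesgue points of $t\mapsto\rho(t)\in L^1$, and
  then at all times by weak continuity.
\end{proof}

The following estimates are the periodic form of those in~\cite{CGL,LM}.

\begin{lemma}
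  \label{lem:frozen}
  Let $w,\tilde w\in L^\infty(\R^+;W^{2,\infty})$ and
  $\rho_0,\tilde\rho_0\in BV(\T^d;[0,1])$. Then \eqref{eq:frozen} has a
  Kru\v zkov solution $S^w_t\rho_0$. For $s,t\le T$,
  \begin{gather}
    \label{eq:bv}
    \TV(S^w_t\rho_0)\le C,\qquad
    \norm{S^w_t\rho_0-S^w_s\rho_0}_1\le C\,|t-s|,\\
    \label{eq:stab}
    \norm{S^w_t\rho_0-S^{\tilde w}_t\tilde\rho_0}_1
    \le\norm{\rho_0-\tilde\rho_0}_1
    +C\int_0^t\norm{w(s)-\tilde w(s)}_{W^{1,\infty}}\dd s,
  \end{gather}
  where $C$ depends only on $d$, $T$, $\TV(\rho_0)$ and the norm of $w$.
\end{lemma}

\begin{proof}
  Mollify the fields and the data, and add a viscosity to~\eqref{eq:frozen}.
  The solutions stay in $[0,1]$, since $f(0)=f(1)=0$. Differentiate or subtract
  the equations and multiply by the appropriate sign. This gives, uniformly in
  the viscosity,
  \[
    \frac{\mathrm d}{\mathrm dt}\norm{\partial_j\rho}_1
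    \le\norm{\dv\big(f(\rho)\,\partial_jw\big)}_1\le C(1+\norm{\nabla\rho}_1),
    \qquad
    \frac{\mathrm d}{\mathrm dt}\norm{\rho-\tilde\rho}_1
    \le\norm{\dv\big(f(\rho)(w-\tilde w)\big)}_1 .
  \]
  The first bound and the equation give compactness in $C^0([0,T];L^1)$. The
  entropy inequalities pass to the limit for all but countably many $k$. For
  the other values they follow by averaging the two one sided limits in $k$.
  The Lipschitz continuity in time follows from the limit equation and the
  bound on the variation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wp}]
  Set $w^i[\rho]=W^i(\cdot,\cK\rho)$. By \textbf{(c)}, for all $\rho$,
  $\tilde\rho$ whose components are positive measures of mass at most $1$,
  \begin{equation}
    \label{eq:lip}
    \norm{w^i[\rho]}_{W^{2,\infty}}\le C,\qquad
    \norm{w^i[\rho]-w^i[\tilde\rho]}_{W^{1,\infty}}
    \le C\norm{\cK(\rho-\tilde\rho)}_{W^{1,\infty}} .
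  \end{equation}
  For densities, the last norm is at most $C\norm{\rho-\tilde\rho}_1$. The
  entropy solutions on $[0,T]$ are the fixed points of
  $\cQ\rho=(S^{w^i[\rho]}\rho_0^i)_i$ in
  $X=C^0([0,T];L^1(\T^d;[0,1]^n))$. By~\eqref{eq:stab},
  $\norm{\cQ\rho(t)-\cQ\tilde\rho(t)}_1\le C\int_0^t\norm{\rho-\tilde\rho}_1$.
  Hence an iterate of $\cQ$ is a contraction.
\end{proof}

\subsection{The auxiliary process}
\label{sub:aux}

In this subsection \textbf{(Z)}, \textbf{(a)} and
\textbf{($\boldsymbol{\eta_0}$)} hold, and $\rho_0$ is only measurable. We
write $\av{Y_B}=N^{-d}\sum_B|B|\,Y_B$ for averages over the boxes.

\paragraph{Rounding the rates.}
Let $\delta=N^{-9/16}$. Classify the fields on $\T^d$ that satisfy
\textbf{(a.1)} by their values on a grid of mesh comparable to $\sqrt\delta$,
rounded to multiples of $\delta$. By multilinear interpolation, two fields in
the same class differ by at most $C\delta$ everywhere. Choose one field in each
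class. The resulting set $\mathcal N$ satisfies
\begin{equation}
  \label{eq:net}
  \log\#\mathcal N\le C\,\delta^{-d/2}\log N .
\end{equation}
Let $\hat a^j\in\mathcal N$ represent $a(j\delta)$, and let
$\hat a(t)=\hat a^j$ for $j\delta<t\le(j+1)\delta$. Define
\[
  b_x(t)=N\sum_{z\in Z}\left(\hat a_z\Big(t,\frac xN\Big)
    -\hat a_z\Big(t,\frac{x-z}N\Big)\right).
\]
Then $|b_x|\le C$ and $\sum_xb_x=0$. By \textbf{(a.2)} and the inequality
$\norm{\nabla g}_\infty^2\le C\norm{g}_\infty\norm{g}_{W^{2,\infty}}$,
\begin{equation}
  \label{eq:round}
  \E\norm{a(t)-\hat a(t)}_\infty^2\le C\delta^2,\qquad
  \E\max_x\big|b_x(t)-\dv w(t,x/N)\big|\le C\sqrt\delta\le C/\ell .
\end{equation}

\paragraph{Definition of $\xi$.}
Fix $k\in(0,1)$. After enlarging $\mathcal F_0$ by independent variables, we
have $\eta_0(x)=\mathbf 1\{\upsilon_x<\E\,\eta_0(x)\}$, where the $\upsilon_x$
are independent and uniform in $[0,1]$. Set
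$\xi_0(x)=\mathbf 1\{\upsilon_x<k\}$, so that $\xi_0$ has law $\nu_k$. At any
time, let
\[
  B^\pm=\{x\in B\colon\eta(x)-\xi(x)=\pm1\},\qquad
  m_B=\min\big(|B^+|,|B^-|\big)/|B| .
\]
The process $\xi$ has four types of moves. The last three use new independent
clocks.
\begin{enumerate}
\item \emph{Steps.} The particles of $\xi$ follow the exclusion rule, with the
  same clocks, marks and field $a$ as $\eta$.
\item \emph{Transfers.} For each box $B$ and each $(x,y)\in B^-\times B^+$, the
  particle of $\xi$ at $x$ moves to $y$ at rate $\ell/|B|$.
\item \emph{Births.} Each $x\in B$ triggers a birth at rate
  $k\,b_x^+\,(1-\xi(x))$. If $|B^+|\ge|B|/\ell$, the new particle is placed at
  a uniformly chosen site of $B^+$. Otherwise it is placed at $x$.
\item \emph{Deaths.} Each $x\in B$ triggers a death at rate
  $(1-k)\,b_x^-\,\xi(x)$. If $|B^-|\ge|B|/\ell$, the particle at a uniformly
  chosen site of $B^-$ is removed. Otherwise the particle at $x$ is removed.
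\end{enumerate}
Here $b_x^\pm\ge0$ are the positive and negative parts of $b_x$. Births and
deaths compensate the divergence of $w$. Their relocation to $B^\pm$ will
produce the exact source term in the entropy inequality.

For a probability $\mu$ on $\{0,1\}^\Lambda$, let $H(\mu|\nu_k)$ be the
relative entropy and
\[
  \cD_{xy}(\mu)=\sum_\xi\Big(\sqrt{\mu(\xi^{xy})}-\sqrt{\mu(\xi)}\Big)^2,
  \qquad \cD=\sum_{x\in\Lambda}\sum_{z\in Z}\cD_{x,x+z},
\]
where $\xi^{xy}$ is $\xi$ with the values at $x$ and $y$ exchanged. We use the
standard path estimate, see~\cite{KL},
\begin{equation}
  \label{eq:path}
  \sum_B\frac1{|B|}\sum_{x,y\in B}\cD_{xy}\le C\,\ell^2\,\cD .
\end{equation}
Indeed, if $|v|_\infty\le2\ell$, then by \textbf{(Z)} the exchange of $x$ and
$x+v$ is a product of at most $C\ell$ exchanges along steps in $\pm Z$. The
triangle and Cauchy--Schwarz inequalities give
$\sum_x\cD_{x,x+v}\le C\ell^2\cD$. There are at most $C\ell^d$ such vectors
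$v$, and $|B|\ge\ell^d$.

\begin{lemma}
  \label{lem:entropy}
  We have
  \[
    \sup_{t\le T}H(\law\xi_t\,|\,\nu_k)\le C\,N^d/\ell,\qquad
    \int_0^T\cD(\law\eta_t)\dd t\le C\,N^{d-1}.
  \]
\end{lemma}

\begin{proof}
  Fix $j$ and condition on the value of $\hat a^j$, which is
  $\mathcal F_{j\delta}$-measurable. For $j\delta\le t\le(j+1)\delta$, let
  $\mu_t=g_t\,\nu_k$ be the conditional law of $\xi_t$. Although $\xi$ is not a
  Markov process, $\mu_t$ solves the forward equation with rates
  $\Gamma_t(\xi,\xi')$, equal to the conditional expectations of the true rates
  given $\hat a^j$ and $\xi_t=\xi$. From $\log s\le2(\sqrt s-1)$ we get
  \begin{equation}
    \label{eq:dH}
    \frac{\mathrm d}{\mathrm dt}H(\mu_t|\nu_k)\le\cP[\Gamma_t],\qquad
    \cP[\Gamma]=2\sum_{\xi,\xi'}\nu_k(\xi)\,\Gamma(\xi,\xi')\,
    \sqrt{g(\xi)}\,\Big(\sqrt{g(\xi')}-\sqrt{g(\xi)}\Big).
  \end{equation}
  This is meant in integrated form; zeros of $g$ are handled by adding a
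  constant to $g$ and letting it tend to $0$. Since $\cP$ is linear in
  $\Gamma$, we may split the rates into three parts.

  \smallskip\noindent\textbf{The main part.}
  It consists of the steps with the field $\hat a^j$, and of the births and
  deaths without relocation. Let $\mathcal L$ be its generator. The identity
  $2s(s'-s)=s'^2-s^2-(s'-s)^2$ and the bound $\hat a^j\ge1/A$ show that its
  contribution to $\cP$ is at most
  \[
    \int\mathcal Lg\dd\nu_k-\frac N{2A}\,\cD(\mu_t).
  \]
  Change variables in the integral. The steps give
  \begin{equation}
    \label{eq:adjoint}
    N\sum_{x,z}\hat a^j_z(x/N)\int\big(\xi(x+z)-\xi(x)\big)\,g\dd\nu_k
    =-\sum_xb_x\int\big(\xi(x)-k\big)\,g\dd\nu_k .
  \end{equation}
  The births at $x$ give $b_x^+\int(\xi(x)-k)\,g\dd\nu_k$, and the deaths give
  $-b_x^-\int(\xi(x)-k)\,g\dd\nu_k$. Hence $\int\mathcal Lg\dd\nu_k=0$.

  \smallskip\noindent\textbf{The rounding error.}
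  By the Cauchy--Schwarz inequality, a signed rate $e(\xi)$ on the transition
  $\xi\to\xi^{xy}$ contributes at most
  $2\,(\int e^2\dd\mu_t)^{1/2}\,\cD_{xy}^{1/2}$. By the Jensen and Young
  inequalities, replacing $\hat a^j$ by $a(t)$ therefore costs at most
  \[
    \frac N{8A}\,\cD(\mu_t)
    +C\,N^{d+1}\,\E\big[\norm{a(t)-\hat a^j}_\infty^2\,\big|\,\hat a^j\big].
  \]

  \smallskip\noindent\textbf{Transfers and relocations.}
  In the same way, the transfers from $x$ to $y$ in $B$ contribute at most
  $2\,\ell\,|B|^{-1}\cD_{xy}^{1/2}$. Consider next the relocation of a birth
  from $x$ to $y\ne x$. Here $\xi(x)=\xi(y)=0$. Let $\xi^{+x}$ be $\xi$ with a
  particle added at $x$. A rate not larger than $Ck\ell/|B|$ is moved from the
  transition $\xi\to\xi^{+x}$ to the transition $\xi\to\xi^{+y}$. This
  contributes at most
  \[
    \frac{Ck\ell}{|B|}\bigg(\sum_{\xi(x)=\xi(y)=0}\nu_k(\xi)
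    \Big(\sqrt{g(\xi^{+y})}-\sqrt{g(\xi^{+x})}\Big)^2\bigg)^{1/2}
    \le\frac{C\ell}{|B|}\,\cD_{xy}^{1/2},
  \]
  because $k\,\nu_k(\xi)\le\nu_k(\xi^{+x})$ and $\xi^{+y}=(\xi^{+x})^{xy}$.
  Deaths are treated by exchanging particles and holes. By~\eqref{eq:path}, the
  total is at most
  \[
    C\ell\sum_B\frac1{|B|}\sum_{x,y\in B}\cD_{xy}^{1/2}
    \le C\,\ell^2N^{d/2}\,\cD^{1/2}
    \le\frac N{8A}\,\cD(\mu_t)+C\,\ell^4N^{d-1}.
  \]

  \smallskip\noindent\textbf{Summing over time.}
  The average of $H(\mu_t|\nu_k)$ over $\hat a^j$ equals $H(\law\xi_t|\nu_k)$
  plus the mutual information of $\xi_t$ and $\hat a^j$. The latter lies
  between $0$ and $\log\#\mathcal N$. We integrate~\eqref{eq:dH}, average over
  $\hat a^j$ and sum over the $O(1/\delta)$ time intervals. By~\eqref{eq:net}
  and~\eqref{eq:round},
  \[
    H(\law\xi_t|\nu_k)
    \le C\Big(\delta^{-1-d/2}\log N+N^{d+1}\delta^2+\ell^4N^{d-1}\Big)
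    \le C\,N^{d-1/8}\le C\,N^d/\ell .
  \]
  Here we used $\frac9{16}\,(1+\frac d2)\le d-\frac5{32}$ for $d\ge1$.

  Repeat the computation for $\eta$, which has steps only, with $k=1/2$. The
  initial entropy is at most $N^d\log2$, and~\eqref{eq:adjoint} is at most
  $CN^d$. A term $-\frac N{4A}\cD(\mu_t)$ is left over in~\eqref{eq:dH}. Since
  the entropy is nonnegative and $\cD$ is convex, the second estimate follows.
\end{proof}

The second bound in the next lemma is a one block estimate in the sense
of~\cite{GPV}.

\begin{lemma}
  \label{lem:blocks}
  For every function $\psi$ of finitely many occupation numbers,
  \begin{align}
    \label{eq:xi}
    \sup_{t\le T}\E\av{|\psi^B(\xi_t)-\bar\psi(k)|^2}&\le C/\ell,\\
    \label{eq:eta}
    \int_0^T\E\av{|\psi^B(\eta_t)-\bar\psi(\eta_t^B)|}\dd t&\le C/\sqrt\ell,\\
    \label{eq:order}
    \int_0^T\E\av{m_B^2}\dd t&\le C/\ell .
  \end{align}
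\end{lemma}

\begin{proof}
  Up to an error $O(1/\ell)$, we may average only over the translates of $\psi$
  that depend on sites of $B$.

  Under $\nu_k$, the variables $Y_B=\psi^B-\bar\psi(k)$ are then independent
  and centered, and each site changes $Y_B$ by at most $C/|B|$. By the bounded
  differences inequality, $\int\exp(c\,|B|\,Y_B^2)\dd\nu_k\le2$ for a constant
  $c>0$. The entropy inequality gives
  $c\sum_B|B|\,\E\,Y_B(\xi_t)^2\le H(\law\xi_t|\nu_k)+(N/\ell)^d\log2$. With
  Lemma~\ref{lem:entropy}, this proves~\eqref{eq:xi}.

  Now let $Y_B=|\psi^B-\bar\psi(\eta^B)|$. Consider the uniform measure on the
  configurations in $B$ with a given number of particles. The law of any
  bounded number of sites is within $C/|B|$ of the Bernoulli law with the same
  density. Computing a second moment, we see that the mean of $Y_B$ is at most
  $C/\sqrt\ell$. Let $F$ be the square root of the law of $\eta_t$, and let
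  $F_B$ be its average over the permutations of the sites of $B$. Then
  $\sum_\eta F_B^2\le1$. The spectral gap of the Bernoulli--Laplace
  model~\cite{DS} gives
  \[
    \sum_\eta(F-F_B)^2\le\frac1{|B|}\sum_{x,y\in B}\cD_{xy}.
  \]
  From $F^2\le2F_B^2+2(F-F_B)^2$ and~\eqref{eq:path} we obtain
  \[
    \E\av{Y_B}\le C\ell^{-1/2}+C\,\ell^{d+2}N^{-d}\,\cD(\law\eta_t).
  \]
  Since $\ell^{d+2}/N\le C/\ell$, Lemma~\ref{lem:entropy}
  yields~\eqref{eq:eta}.

  Finally, a step from $x$ to $y$ applies to both configurations the order
  preserving map $\mathcal T$ that replaces $(\zeta(x),\zeta(y))$ by
  $(\zeta(x)\wedge\zeta(y),\zeta(x)\vee\zeta(y))$. Hence, at every site,
  \begin{equation}
    \label{eq:mono}
    |\mathcal T\eta-\mathcal T\xi|
    \le\mathcal T(\eta\vee\xi)-\mathcal T(\eta\wedge\xi).
  \end{equation}
  So steps do not increase $\sum_x|\eta(x)-\xi(x)|$. A birth or a death
  increases this sum by at most $1$, and their expected number is at most
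  $CN^d$. A transfer lowers it by $2$. Thus the expected number of transfers is
  at most $CN^d$. In the box $B$ they occur at the rate
  $\ell\,|B^+|\,|B^-|/|B|\ge\ell\,|B|\,m_B^2$, which proves~\eqref{eq:order}.
\end{proof}

\begin{lemma}
  \label{lem:approx}
  Let $w=\sum_zz\,a_z$ and $\tau\le T$. For every deterministic nonnegative
  $\varphi\in C^2([0,\tau]\times\T^d)$,
  \[
    \int_0^1\E\big[\cE_\tau(u_N;k,\varphi)^+\big]\dd k
    \le C\,\ell^{-1/3}\norm{\varphi}_{C^2}.
  \]
\end{lemma}

\begin{proof}
  Assume $\norm{\varphi}_{C^2}\le1$, fix $k\in(0,1)$, and set
  \[
    F(t)=N^{-d}\sum_x\varphi(t,x/N)\,|\eta_t(x)-\xi_t(x)| .
  \]
  Call a random variable \emph{negligible} if the mean of its absolute value is
  at most $C\ell^{-1/3}$. On a box, the functions $\varphi$,
  $\partial_t\varphi$, $\nabla\varphi$, $a_z$ and $\dv w$ oscillate by
  $O(\ell/N)$. We treat them as constant there, with a negligible error.

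  \smallskip\noindent\textbf{The endpoints.}
  The variables $|\eta_0(x)-\xi_0(x)|$ are independent, with means
  $|\E\,\eta_0(x)-k|$. By Jensen's inequality,
  $F(0)\le\int|\rho_0-k|\,\varphi(0)$ up to a negligible term. Moreover,
  \begin{equation}
    \label{eq:count}
    \frac1{|B|}\sum_{x\in B}|\eta(x)-\xi(x)|=|\eta^B-\xi^B|+2m_B .
  \end{equation}
  So~\eqref{eq:xi} gives $F(\tau)\ge\int|u_N(\tau)-k|\,\varphi(\tau)$ up to a
  negligible term.

  \smallskip\noindent\textbf{The jumps.}
  Let $j_{x,z}(\zeta)=\zeta(x)(1-\zeta(x+z))$. By~\eqref{eq:mono}, a step
  increases $N^dF$ by at most
  \[
    \Big(\varphi\big(t,\tfrac{x+z}N\big)-\varphi\big(t,\tfrac xN\big)\Big)\,
    \bar\jmath_{x,z},\qquad
    \bar\jmath_{x,z}=j_{x,z}(\eta\vee\xi)-j_{x,z}(\eta\wedge\xi).
  \]
  A transfer does not increase $F$. A birth in $B$ increases $N^dF$ by at most
  $s_B^+\varphi$, and a death by at most $s_B^-\varphi$. Here $s_B^\pm=-1$ if
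  $|B^\pm|\ge|B|/\ell$, and $s_B^\pm=1$ otherwise.

  Sum these upper bounds for the jumps of $F$. Steps give terms of size
  $O(N^{-d-1})$ at total rate $O(N^{d+1})$. Births and deaths give terms of
  size $O(N^{-d})$ at total rate $O(N^d)$. Hence the sum differs from its
  compensator by a martingale of variance $O(N^{-d})$. Using
  also~\eqref{eq:round} and~\eqref{eq:count}, we get
  $F(\tau)-F(0)\le\int_0^\tau\av{I_B}\dd t$ up to a negligible term, where
  \begin{align*}
    I_B={}&\big(|\eta^B-\xi^B|+2m_B\big)\,\partial_t\varphi
      +\sum_za_z\,z\cdot\nabla\varphi\ \frac1{|B|}\sum_{x\in B}\bar\jmath_{x,z}\\
    &+\Big(s_B^+\,k\,(1-\xi^B)\,(\dv w)^+
      +s_B^-\,(1-k)\,\xi^B\,(\dv w)^-\Big)\varphi .
  \end{align*}
  Note that $|I_B|\le C$.

  \smallskip\noindent\textbf{Identification of $I_B$.}
  Call $B$ \emph{good} at time $t$ if $|\xi^B-k|\le\ell^{-1/3}$ and
  $|\eta^B-k|>2\ell^{-1/3}$. Let $s=\sgn(\eta^B-k)$. In a good box,
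  $s\,(|B^+|-|B^-|)\ge|B|/\ell$. Therefore $s_B^+\le-s$ and $s_B^-\le s$.

  If $s=1$, then within $B$ the pair $(\eta\vee\xi,\eta\wedge\xi)$ differs from
  $(\eta,\xi)$ at $m_B|B|$ sites. If $s=-1$, the same holds with $(\xi,\eta)$.
  With $\psi_z=j_{0,z}$, for which $\bar\psi_z=f$, this gives
  \[
    \frac1{|B|}\sum_{x\in B}\bar\jmath_{x,z}
    =s\,\big(\psi_z^B(\eta)-\psi_z^B(\xi)\big)+O(m_B+1/\ell).
  \]
  Consequently, in a good box,
  \[
    I_B\le|\eta^B-k|\,\partial_t\varphi+q(\eta^B,k)\,w\cdot\nabla\varphi
    -s\,f(k)\,\varphi\dv w+C\,e_B,
  \]
  where
  \[
    e_B=\frac1\ell+m_B+|\xi^B-k|
    +\sum_z\Big(|\psi_z^B(\eta)-f(\eta^B)|+|\psi_z^B(\xi)-f(k)|\Big).
  \]
  By Lemma~\ref{lem:blocks}, $\int_0^\tau\av{e_B}\dd t$ is negligible. In the
  other boxes the same inequality holds with $e_B$ replaced by $1$.
  By~\eqref{eq:xi} and Chebyshev's inequality, the boxes with
  $|\xi^B-k|>\ell^{-1/3}$ occupy a mean fraction $O(\ell^{-1/3})$ of $\Lambda$.
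  We conclude that
  \[
    \E\big[\cE_\tau(u_N;k,\varphi)^+\big]\le C\ell^{-1/3}
    +C\,\E\int_0^\tau\!\!\int_{\T^d}
    \mathbf 1\big\{|u_N-k|\le2\ell^{-1/3}\big\}\dd x\dd t .
  \]
  The process $\xi$ no longer appears. Integration in $k$ completes the proof.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{thm:shadow}]
  Apply Lemma~\ref{lem:kuz} to each realization of $u_N$, $\rho_N$ and $w$,
  with $\eps=\ell^{-1/(3(d+9))}$ and $\sigma=\eps^2$. By~\eqref{eq:bv},
  $\omega[\rho_N]\le C\eps$. For $|t-s|\le\sigma$, hypothesis \textbf{(a)} and
  interpolation give
  \[
    \E\norm{w(t)-w(s)}_\infty\le C\eps^2,\qquad
    \E\norm{\dv w(t)-\dv w(s)}_\infty\le C\eps .
  \]
  Since $\dv w$ is Lipschitz in $x$, the terms containing $w$ have mean
  $O(\eps)$. The test functions $\varphi^{s,y}$ are deterministic, and
  $\norm{\varphi^{s,y}}_{C^2}\le C\eps^{-d-6}$. Lemma~\ref{lem:approx} yields
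  \[
    \E\norm{u_N(\tau)-\rho_N(\tau)}_1
    \le C\,\eps+C\,\eps^{-d-8}\,\ell^{-1/3}\le C\,\eps\le C\,N^{-\gamma}.
    \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The population $i$ is driven by the predictable field
  $a_z(t)=c^i_z(\cdot,\cK\pi_{t-})$, which satisfies \textbf{(a.1)} by
  \textbf{(c)}. A step changes $\cK\pi$ by at most $CN^{-d-1}$ in the uniform
  norm. The number of steps between the times $s$ and $t$ is dominated by a
  Poisson variable of mean $CN^{d+1}|t-s|$. Hence
  \[
    \E\norm{a(t)-a(s)}_\infty^2\le C\big(|t-s|^2+N^{-d-1}|t-s|\big),
  \]
  and \textbf{(a.2)} holds for a suitable $A$.

  Let $\rho_N^i=S^{w^i[\pi]}\rho_0^i$. Since $K\in C^2$, we have
  $\norm{\cK(\pi_t-u_N(t))}_{W^{1,\infty}}\le C\ell/N$. We compare $u_N$ with
  $\rho_N$ by Theorem~\ref{thm:shadow}, and $\rho_N$ with $\rho$
  by~\eqref{eq:stab} and~\eqref{eq:lip}:
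  \[
    \E\norm{u_N(t)-\rho(t)}_1\le C\,N^{-\gamma}
    +C\int_0^t\Big(\frac\ell N+\E\norm{u_N(s)-\rho(s)}_1\Big)\dd s .
  \]
  Gronwall's lemma gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:le}]
  We have
  $\norm{\cK\pi_t-\cK\rho(t)}_\infty\le C\ell/N+C\norm{u_N(t)-\rho(t)}_1$, and
  $\bar\psi$ is a polynomial. Apply Theorem~\ref{thm:main} and~\eqref{eq:eta}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rough}]
  Consider the fields that obey the first bound in~\eqref{eq:lip} at all times,
  with the distance of $L^1([0,T];W^{1,\infty})$. Approximate $\rho_0$ by data
  in $BV$. By Lemma~\ref{lem:frozen}, the Kru\v zkov solution $S^w\rho_0^i$
  exists, and $w\mapsto S^w\rho_0^i\in C^0([0,T];L^1)$ is a uniform limit of
  Lipschitz maps with relatively compact range. So this map is uniformly
  continuous and has relatively compact range, for every $T$.

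  In particular, $\omega[\rho_N]\to0$ uniformly as $\eps\to0$. The proof of
  Theorem~\ref{thm:shadow} then gives
  $\sup_{t\le T}\E\norm{u_N(t)-\rho_N(t)}_1\to0$. By~\eqref{eq:lip}, it follows
  that $\rho_N-\cQ\rho_N\to0$ in $C^0([0,T];L^1)$, in probability. The
  functions $\rho_N$ lie in a fixed compact subset of $X$, and $\cQ$ is
  continuous. Hence $\cQ$ has fixed points, and their set is at a distance from
  $\rho_N$ that tends to $0$ in probability.
\end{proof}

\subsection{Look-ahead dynamics}

Here we use height functions and viscosity solutions, as
in~\cite{R01,Sep}. For deterministic nonlocal equations, Hamilton--Jacobi
equations are used to obtain local limits in~\cite{KP}.

We rely on three known facts.
\begin{description}
\item[(F1)] In the totally asymmetric exclusion process on $\Z$ with constant
  rate $v$, started from $\eta(x)=\lceil\alpha x\rceil-\lceil\alpha(x-1)\rceil$
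  with $\alpha\in[0,1]$, the number of jumps from $0$ up to time $L$, divided
  by $L$, tends to $vf(\alpha)$ in probability~\cite{Sep}.
\item[(F2)] Let $U$, $\tilde U$ be Lipschitz viscosity solutions to
  $U_t=\mathcal H(t,x,-U_x)$ and
  $\tilde U_t=\tilde{\mathcal H}(t,x,-\tilde U_x)$, with slopes in $[-1,0]$.
  Assume that the Hamiltonians are Lipschitz, and that they and $U-\tilde U$
  are periodic in $x$. Then
  $\|U(t)-\tilde U(t)\|_\infty\le\|U(0)-\tilde U(0)\|_\infty
  +\int_0^t\sup_{\T\times[0,1]}|\mathcal H-\tilde{\mathcal H}|\dd s$.
  Viscosity solutions are stable under uniform limits and are the limits of
  viscous approximations~\cite{CrL}.
\item[(F3)] If $\Phi\in C^2$ and $U$ is a Lipschitz viscosity solution to
  $U_t=\Phi(-U_x)$, then $-U_x$ is the entropy solution to
  $\rho_t+\Phi(\rho)_x=0$, see~\cite{KR}.
\end{description}

We slow down time by the factor $N$. Let $\bar V=\max V$. Each site of
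$\Lambda$ has a Poisson clock of rate $\bar V$ with uniform marks in
$[0,\bar V]$, and we extend the clocks periodically to $\Z$. A \emph{height} is
a map $h\colon\Z\to\Z$ with $\eta(x)=h(x-1)-h(x)\in\{0,1\}$. At a ring at $x$,
the value $h(x)$ increases by $1$ if the result is a height and the mark does
not exceed the current rate at $x$. With the rate $V(J_x)$, this is the
dynamics~\eqref{eq:look}. Setting $\kappa_{R+1}=0$ and summing by parts, we
have
\begin{equation}
  \label{eq:parts}
  J_x=\sum_{j=1}^R(\kappa_j-\kappa_{j+1})\,\big(h(x+1)-h(x+1+j)\big),\qquad
  \sum_{j=1}^R|\kappa_j-\kappa_{j+1}|\le\frac CR .
\end{equation}

\begin{lemma}
  \label{lem:box}
  Fix $\alpha\in[0,1]$, $v\ge0$ and $\eps>0$. Let $I=[-2\bar VL,2\bar VL]$,
  with $N>4\bar VL+3$. On an event whose probability tends to $1$ as
  $L\to\infty$, every height process whose rates are at most $v$ in
  $[0,L]\times I$ satisfies
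  \[
    h_L(0)\le\max_{x\in I}\big(h_0(x)+\alpha x\big)+\big(vf(\alpha)+\eps\big)L .
  \]
  If the rates are at least $v$, the reverse inequality holds, with $\min$ and
  $-\eps$.
\end{lemma}

\begin{proof}
  We may assume $v\le\bar V$. Let $\bar h$ have constant rate $v$ and start
  from $\lfloor-\alpha x\rfloor$ plus the least integer for which
  $h_0\le\bar h_0$ in $I$. The inequality $h\le\bar h$ can be lost at $x\in I$
  only at a ring at $x$, and only if it is already lost at a neighbor of $x$.
  To reach the origin, the loss needs rings at consecutive sites and increasing
  times, from an endpoint of $I$ to $0$. By the law of large numbers this takes
  a time $(2+o(1))L$. Thus $h_L(0)\le\bar h_L(0)$ with probability tending to
  $1$. On the same event, $\bar h_L(0)$ does not depend on the clocks outside
  $I$, so \textbf{(F1)} applies. The lower bound is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:look}]
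  Normalize $h_0(0)=0$ and let $U_N(t,x)=h_{Nt}(Nx)/N$, interpolated linearly
  in $x$. These functions are $1$-Lipschitz in $x$, and their increments in
  time are bounded by numbers of rings divided by $N$. So their laws are tight.
  Every limit point $U$ is Lipschitz, $\rho=-U_x$ is periodic with values in
  $[0,1]$ and constant mass, and $U(0,x)=-\int_0^x\rho_0$. It suffices to
  identify $U$.

  Inequalities for $U$ are first obtained almost surely for rational values of
  the parameters, and then extended by continuity.

  \smallskip\noindent\textbf{The case $r>0$.}
  Let $w[U]=V\big(\int_0^1\kappa(y)\,\rho(t,x+ry)\dd y\big)$. An integration by
  parts shows that $w[U]$ is Lipschitz in $(t,x)$, that
  \begin{equation}
    \label{eq:wU}
    \big\|w[U](t)-w[\tilde U](t)\big\|_\infty
    \le C\,\big\|U(t)-\tilde U(t)\big\|_\infty,
  \end{equation}
  and that the rates $V(J_x)$ differ from $w[U_N]$ by $o(1)$, uniformly. For
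  small $s$, Lemma~\ref{lem:box} with $L=sN$ gives
  \begin{equation}
    \label{eq:cone}
    U(t,x)\le\max_{|y|\le2\bar Vs}\big(U(t-s,x+y)+\alpha y\big)
    +s\,f(\alpha)\,w[U](t,x)+Cs^2 .
  \end{equation}
  If a smooth function $\phi$ touches $U$ from above at $(t,x)$, $t>0$, then
  $\alpha=-\phi_x(t,x)$ lies in $[0,1]$. Letting $s\to0$ in~\eqref{eq:cone}, we
  get $\phi_t\le w[U]\,f(-\phi_x)$ at this point. The reverse bound is
  symmetric. So $U$ is a viscosity solution to
  \begin{equation}
    \label{eq:HJ}
    U_t=w\,f(-U_x)
  \end{equation}
  with $w=w[U]$. By \textbf{(F2)}, \eqref{eq:wU} and Gronwall's lemma, there is
  only one such $U$.

  For any Lipschitz $w\ge\min V$, the viscosity solution $U$ to~\eqref{eq:HJ}
  gives the Kru\v zkov solution $\rho=-U_x$ to~\eqref{eq:frozen}. For smooth
  $w$ and $\rho_0$, this follows by differentiating the viscous approximation.
  In general, mollify $w$ and $\rho_0$. By \textbf{(F2)} the corresponding
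  solutions $U^j$ converge uniformly to $U$. Thus $\rho^j(t)\to\rho(t)$ weakly
  for every $t$. Moreover $w^jf(\rho^j)=U^j_t\to U_t=wf(\rho)$ weakly, since a
  Lipschitz viscosity solution solves the equation almost everywhere. As $f$ is
  quadratic, $\rho^j\to\rho$ in $L^2([0,T]\times\T)$. The entropy inequalities
  pass to the limit as in Lemma~\ref{lem:frozen}, using lower semicontinuity
  for the term at time $\tau$.

  Hence $-U_x$ is an entropy solution to~\eqref{eq:rpos}. Conversely, any
  entropy solution is a weak solution, so it has a Lipschitz potential and its
  field $w$ is Lipschitz. By the uniqueness in Lemma~\ref{lem:kuz}, it comes
  from a viscosity solution to~\eqref{eq:HJ} with $w=w[U]$. It is therefore
  unique.

  \smallskip\noindent\textbf{The case $r=0$: monotonicity.}
  Under \textbf{(M)}, the dynamics preserves the order of heights. Indeed, let
  $h\le h'$ with $h(x)=h'(x)$, and suppose that $h$ may increase at $x$. Then
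  $h$ and $h'$ agree at $x\pm1$. By~\eqref{eq:parts}, $J_x(h')\le J_x(h)$. So
  whenever $h$ increases at $x$, so does $h'$.

  \smallskip\noindent\textbf{The case $r=0$: one time step.}
  Let $\Phi=fV$. Fix $\alpha\in[0,1]$ and a small $\eps>0$; the constants below
  do not depend on $\eps$. Set $L=\eps R$ and $D=\lceil2\bar VL\rceil+R+1$. Let
  $h^*$ start from the largest height that satisfies $h^*_0(x)\le-\alpha x$ for
  $|x|\le D$. This height equals $\lfloor-\alpha x\rfloor$ for $|x|\le D$. Put
  $Y=h^*_L(0)$.

  With probability tending to $1$, no site in $[-D,D]$ rings more than
  $2\bar VL$ times before time $L$. In this case \eqref{eq:parts} gives
  $|J_x(h^*)-\alpha|\le C\eps$ throughout $[0,L]\times I$. By
  Lemma~\ref{lem:box}, $Y\le(\Phi(\alpha)+C_0\eps)L$ with probability tending
  to $1$, for a constant $C_0$. Moreover, $Y$ lies between $0$ and the number
  of rings at the origin, which is Poisson of mean $\bar VL$. By uniform
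  integrability, for every fixed $\lambda>0$ and all large $N$,
  \begin{equation}
    \label{eq:moment}
    \E\,e^{\lambda Y/L}\le e^{\lambda\,(\Phi(\alpha)+(C_0+1)\eps)} .
  \end{equation}

  \smallskip\noindent\textbf{The case $r=0$: iteration.}
  Fix a starting time $t_0$. Let $Y_{i,x}$ be the variable $Y$ built from the
  clocks shifted by $t_0+iL$ in time and by $x$ in space. These variables have
  the law of $Y$, and the families with different $i$ are independent. Let
  $g_i(x)=h_{t_0+iL}(x)+\alpha x$. The dynamics is monotone and commutes with
  the addition of integers, so
  \[
    g_{i+1}(x)\le\max_{|y-x|\le D}g_i(y)+Y_{i,x}+1 .
  \]
  Since $g_i$ is $1$-Lipschitz, we may restrict $y-x$ to multiples of
  $\lceil\eps L\rceil$, at the price of an error $\lceil\eps L\rceil$. This
  leaves at most $C\eps^{-2}$ choices of $y$.

  For $s>0$, iterate $p=\lfloor sN/L\rfloor$ times; note that $p\to\infty$
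  because $R/N\to0$. For large $N$ we get
  \[
    g_p(x)\le\max_{|y-x|\le pD}g_0(y)+2\eps\,pL+\max\sum_{i<p}Y_{i,x_i},
  \]
  where the last maximum runs over at most $(C\eps^{-2})^p$ deterministic paths
  $(x_i)$. By~\eqref{eq:moment} and Markov's inequality, it exceeds
  $pL\,(\Phi(\alpha)+(C_0+2)\eps)$ with probability at most
  $(C\eps^{-2}e^{-\lambda\eps})^p$. This tends to $0$ if $\lambda$ is chosen
  large enough. In the limit,
  \[
    U(t,x)\le\max_{|y|\le Cs/\eps}\big(U(t-s,x+y)+\alpha y\big)
    +s\,\big(\Phi(\alpha)+C\eps\big).
  \]
  At a point where $\phi$ touches $U$ from above, take $\alpha=-\phi_x$, let
  $s\to0$ and then $\eps\to0$. This gives $\phi_t\le\Phi(-\phi_x)$.

  The reverse inequality follows in the same way. One starts from the smallest
  height with $h_0(x)\ge-\alpha x$ for $|x|\le D$, and estimates the mean of
  the bounded variable $e^{-\lambda Y/L}$. So $U$ is a viscosity solution to
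  $U_t=\Phi(-U_x)$. It is unique by \textbf{(F2)}, and \textbf{(F3)} completes
  the proof.
\end{proof}

\end{document}
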